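# Mirrors and the Regularity of Invariant Unoriented Area-Minimizing Surfaces in 3D

Claude

*Autonomous unpublished manuscript*

## Abstract

Morgan classified the singularities of unoriented surfaces that minimize area in a Riemannian 3-manifold subject to an imposed symmetry. We give a simpler proof. Such a surface splits locally into pieces of mirrors and a remainder, which is empty, a smooth sheet, a fan about a rotation axis, or three orthogonal sheets.

The interior and boundary singularities are read off from this splitting. It also reveals three boundary configurations missing from the original list.

# 1. Introduction

An unoriented surface of least area in a smooth 3-manifold is embedded away from its boundary. When the competitors must be invariant under a group of isometries, sheets can be forced to cross. The main theorem of Morgan [M, Thm. 5.3] lists five types of interior singularity and three types of boundary behavior, and asserts that all of them occur.

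Theorem 4.1 reproves this result for an arbitrary group, with one correction: the boundary list needs three more entries (Remark 4.1.1). For example, a sheet can cross the boundary curve obliquely.

The oriented equivariant Plateau problem goes back to Lawson [L]. Li and Wang [LW, Sect. 2] treat invariant minimizers modulo two that locally bound invariant regions. The interior singularities studied here arise when a symmetry exchanges the two sides of the surface.

**1.1. The proof.** Morgan first classifies invariant curves in quotient orbifolds. He then enumerates spherical triangles to find the tangent cones, and proves regularity type by type and group by group.

We remove all mirrors from the surface before taking any tangent cone (Lemma 3.1). What remains is again a minimizer. Cutting one corner shows that its cone is a plane, a fan, or three orthogonal planes, in the interior and at the boundary alike (Proposition 3.2). One projection inequality then separates the sheets of a fan (Proposition 3.4) and also shows that fans minimize. Putting the mirrors back gives the theorem. The classification of curves, the orbifolds, and the spherical triangles are not needed.

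**1.2. Credits.** No result of [M] is assumed, but several of its ideas are used: averaging variations, projecting to bound area, and joining halfsheets by Allard's boundary theorem and cancellation of conormals. Morgan also removes sheets of reflection in individual cases, once the cone is known. The analytic inputs, due to Allard and Allard–Almgren, are the same as his. The use of a density bound along the whole axis in 3.4 is in the spirit of Simon [S]. The reduction for continuous groups is that of Hsiang and Lawson [HL].

# 2. Preliminaries

**2.1. Surfaces and regions** ([F, 4.2.26], [AFP, Chapt. 3]). A *surface* is a two-dimensional flat chain modulo two of finite area, or of locally finite area in the case of a cone. We regard it as a rectifiable set, so that addition is symmetric difference, and write |Σ| for its area. A *region* A is a set of locally finite perimeter, and ∂A is its reduced boundary.

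In a ball or in $\mathbf R^3$, a surface without boundary bounds exactly two regions, each the complement of the other. For a surface of finite area in $\mathbf R^3$, exactly one of them has finite volume.

**2.2. Minimizers in a ball.** Let H be a closed subgroup of O(3), and let L be the vertical axis. Give a ball B about 0 a smooth H-invariant metric that is Euclidean at 0. A *minimizer* is an H-invariant surface Σ in B, with boundary 0 or L, such that

$$|\Sigma|\le|\Sigma+\partial A|\qquad\text{for every }H\text{-invariant region }A\Subset B.$$

The flow of a compactly supported invariant vectorfield tangent to ∂Σ produces such competitors. Any vectorfield has the same first variation as its average over H. Hence Σ is stationary away from ∂Σ. If H contains a nontrivial rotation about L, every invariant field is tangent to L, so Σ is stationary across L too.

**2.3. Stationary varifolds** ([A1, Sects. 5, 6], [A2, Sect. 3]). We use the following facts about stationary integral varifolds.

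* Sequences with locally bounded area have subsequences converging to stationary integral varifolds.
* The ratio of the area in B(x,r) to πr² is nondecreasing in r, and is at least 1 if x is in the support. If it is constant, the varifold is a cone about x.
* Expansions about an interior point or a point of a smooth boundary have locally bounded area, and their limits are cones.
* In dimension one, the varifold is a locally finite network of geodesic arcs [AA].

These facts and 2.4 extend to a smooth metric by isometric embedding. Monotonicity then holds up to a factor that tends to 1 at small scales.

**2.4. Allard's regularity theorems** ([A1, Sect. 8], [A2, Sect. 4]). Suppose that stationary integral varifolds converge in an open set to a plane of multiplicity one. Then on compact subsets they are eventually minimal graphs, converging in $C^1$.

The same holds up to the boundary if they are stationary off a line contained in their supports, and converge to a halfplane of multiplicity one bounded by that line. In both cases the graphs are $C^\infty$ by elliptic regularity.

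**2.5. Tangent cones.** *Let Σ be a minimizer and let $r_i\to0$. A subsequence of $\Sigma_i=\Sigma/r_i$ converges as varifolds to a cone C of multiplicity one, which is a Euclidean minimizer in every ball about 0. Moreover $\Sigma_i=C+\partial A_i$ with $A_i$ invariant.*

This is the usual comparison argument. Write Σ = Q + ∂E, where Q is 0 or a halfplane bounded by L. A subsequence of $E/r_i$ converges locally in volume to a region $E_\infty$. Put $C=Q+\partial E_\infty$ and $A_i=E/r_i+E_\infty$. Since $\partial A_i=\Sigma_i+C$ is invariant, each element of H carries $A_i$ to itself or to its complement. For large i it must be the former, because $A_i$ has small volume in the unit ball.

After passing to a further subsequence, $|A_i\cap\partial B_s|\to0$ for almost every radius s. Given an invariant $A\Subset B_s$, add the boundary of $A+(A_i\cap B_s)$ to $\Sigma_i$. Minimality gives

$$\limsup|\Sigma_i\cap B_s|\le|(C+\partial A)\cap B_s|.$$

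For A empty, this and lower semicontinuity show that the area measures converge to that of C. So C is the varifold limit, and is a cone by 2.3. For general A, it shows that C minimizes.

**2.6. Groups and fans** [GB]. A *mirror* is the fixed plane of a reflection in H. It is totally geodesic. An *N-fan* consists of N halfplanes meeting at equal angles along a line, its *axis*. We write $\mathbf Z_N$ for the rotation group of order N about that axis, and $D_k$ for the group generated by reflections in k planes meeting at equal angles along a line.

A finite subgroup of SO(3) is cyclic, dihedral, tetrahedral, octahedral, or icosahedral. Among these, only the octahedral group (the rotations of the cube) has rotations of even order at least four about two different axes.

A finite set of planes through 0 that is invariant under reflection in each member is the set of mirrors of a finite reflection group. It consists of k ≥ 0 planes at equal angles along a line, perhaps with the plane orthogonal to that line, or of the 6, 9, or 15 mirrors of the tetrahedron, cube, or dodecahedron.

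# 3. Mirror-Free Surfaces

Call a surface *mirror-free* if it meets every mirror in area zero. Lemma 3.1 reduces the problem to such surfaces, and Propositions 3.2 and 3.4 describe them. The starting point is this observation:

(∗) *If a region A is invariant under reflection in a plane P, then* |∂A ∩ P| = 0.

Indeed, at almost every point of ∂A ∩ P, the region blows up to a halfspace bounded by P, and a halfspace is not invariant.

By (∗), adding the boundary of an invariant region never changes the part of a surface that lies in a mirror. In particular, by 2.5, tangent cones to mirror-free minimizers are mirror-free.

**3.1. Lemma (Removing the mirrors).** *Every minimizer splits as Σ = F + Σ′, where F is a finite invariant union of mirrors and halfmirrors, and Σ′ is a mirror-free minimizer. If ∂Σ = 0, there are no halfmirrors. If ∂Σ = L, then F contains exactly one half of each of the m mirrors through L, and m is zero or odd.*

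*Proof.* Let P be a mirror. In a small ball centered on P away from ∂Σ, write Σ = ∂E. If the reflection preserves E, then Σ meets P in area zero there, by (∗). Otherwise it exchanges E with its complement, and so preserves the sum of E and a halfball bounded by P. Then (∗) applies to Σ + P, so Σ contains P there. Hence Σ contains all or none of each component of P − ∂Σ.

If ∂Σ = L, every mirror is horizontal or contains L. In the first case P − L is connected. In the second, let $P^+$ be one half of P. The previous paragraph applies to $\Sigma+P^+$, which has no boundary, and shows that Σ contains exactly one half of P. If m were positive and even, H would contain the half-turn about L, which exchanges those halves.

Let F be the union of the mirrors and halfmirrors in Σ. There are finitely many, since area is finite. Then Σ′ = Σ + F is invariant and mirror-free, with boundary 0 or L. For every invariant region A, (∗) gives

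$$|\Sigma+\partial A|=|F|+|\Sigma'+\partial A|.\tag{1}$$

So Σ′ is a minimizer. ∎

**3.2. Proposition (Mirror-free cones).** *A nonzero mirror-free minimizing cone C is one of the following:*

*(i) a plane, orthogonal to every mirror;*

*(ii) an N-fan with N ≠ 2, whose axis lies in no mirror, with $\mathbf Z_N\subset H$;*

*(iii) three orthogonal planes, with H the octahedral group.*

*Proof.* Away from ∂C, the link of C in the unit sphere is stationary, and hence a geodesic network. Consider a *junction* v, an isolated point where N ≥ 3 arcs meet. Its orbit is compact and discrete, hence finite. Near v, the cone consists of N flat faces separating N wedges.

*We claim that H contains the rotation through 2π/N about v, and that no mirror contains v.*

Some wedge W has angle less than π. Place in W a small, long, thin prism over an isosceles triangle, with its two equal sides on the faces of W. Adding its boundary to C replaces those two sides by the third side and the two ends, which reduces area. If no image of W under the stabilizer of v were adjacent to W, no two images of the prism would share a side. Adding all of their boundaries would then reduce area invariantly.

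So some h ∈ H fixes v and carries W to a neighbor. If h were a reflection, the common face would lie in its mirror. Therefore h is a rotation advancing each face by one step, and the angles are equal. If some reflection fixed v, composing it with a power of h would give a reflection fixing a face. This proves the claim.

Suppose ∂C = 0. Then N is even at every junction, so the arcs continue straight through and the link is a union of great circles. One circle gives (i), since a reflection preserving a plane has its mirror equal or orthogonal to that plane. If all junctions lie on one axis, we have (ii).

Otherwise H is finite, since it permutes the junctions, and it has rotations of even order at least four about two axes. By 2.6 its rotation subgroup is octahedral. So N = 4 at every junction, the circles are pairwise orthogonal, and there are three of them. The only larger group preserving C is the full group of the cube, which has mirrors through the junctions. This gives (iii).

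Suppose ∂C = L. A junction off L would give a rotation of order at least four that does not preserve L. So away from the poles the link consists of disjoint meridians and great circles. The number N of meridians is odd. A great circle missing the poles would cross them, so there is none. If N ≥ 3, the claim applied at a pole gives (ii). If N = 1, no mirror contains L by Lemma 3.1. ∎

**3.3. Lemma (Projection).** *Let C be an N-fan, U a ball centered on its axis, and A a $\mathbf Z_N$-invariant region in U. Then in U the Euclidean area of C + ∂A is at least that of C.*

*Proof.* For almost every circle c about the axis, the slice of C + ∂A is (C ∩ c) + ∂(A ∩ c). If it were empty, A would contain exactly one of any two consecutive arcs of c − C. This is impossible, because the rotation carries each arc to the next. Being invariant, the slice therefore has at least N points.

Thus the projection $(r,\theta,z)\mapsto(r,z)$, which does not increase area, covers a halfdisc at least N times. ∎

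**3.4. Proposition (Mirror-free regularity).** *Let Σ be a mirror-free minimizer with tangent cone C. Near 0, Σ consists of one smooth minimal sheet for each plane of C or, if C is an odd fan, one smooth minimal halfsheet for each halfplane. They meet only along the axes of C, at the same angles as in C.*

*Proof.* If C is zero, a plane, or a halfplane, apply 2.3 and 2.4.

Otherwise take $\Sigma_i\to C$ as in 2.5. Let U be a ball, centered on an axis ℓ, in which C is an N-fan with N ≥ 3. Let U′ be a smaller concentric ball. By 2.2, each $\Sigma_i$ is stationary in U.

*For large i, every circle about ℓ in U′ meets the support of $\Sigma_i$ in exactly N points, all of them smooth points where the crossing is transverse.*

Suppose that this fails for circles with centers $q_i$ and radii $s_i$. By 2.4, $s_i\to0$. Consider $(\Sigma_i-q_i)/s_i$ in any fixed ball centered on ℓ. Its area ratio is at least N/2 by Lemma 3.3. It is at most N/2 + o(1) by monotonicity, because the ratios of $\Sigma_i$ in balls of a fixed small radius centered on ℓ near U′ tend uniformly to N/2.

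A subsequence therefore converges to a stationary integral varifold with ratio N/2 in every ball centered on ℓ. This limit is a cone about every point of ℓ, so it consists of halfplanes along ℓ of total multiplicity N. Being $\mathbf Z_N$-invariant, it is an N-fan of multiplicity one. Now 2.4, applied near the unit circle, contradicts the choice of the circles.

It follows that in U′ − ℓ the surface $\Sigma_i$ is an N-fold covering of an open halfdisc. It thus consists of N disjoint graphs, permuted cyclically by $\mathbf Z_N$. Each is stationary off ℓ and converges to one halfplane of C, since no area concentrates on ℓ. By 2.4, each is smooth up to ℓ and converges in $C^1$. By symmetry they meet at equal angles.

If N is even, the conormals of opposite halfsheets cancel. Their union is then stationary, and smooth by 2.4. When C is a fan, taking U centered at 0 finishes the proof.

Finally, let C be three orthogonal planes. Every tangent cone has density 3, and H has no rotation of order six. By Proposition 3.2, every tangent cone is therefore C, the planes spanned by pairs of fourfold axes. Hence Σ/r → C as r → 0.

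Apply the above near the six junctions, and 2.3 and 2.4 near the rest of the unit sphere. In a punctured ball, Σ is then an immersed minimal surface, and each of its tangent planes is close to one of the three planes of C. Sorting the sheets accordingly splits Σ into three minimal surfaces, each with a tangent plane of multiplicity one at 0. Each is stationary across 0, since cutting off a variation at radius r costs O(r). So each is smooth by 2.4. ∎

# 4. Invariant Unoriented Surfaces in 3D

Theorem 4.1 keeps the labels (a)–(h) of [M, Thm. 5.3]. Primes mark the added types. The symmetries named at a point p fix p. If the orbit of p is a curve, they are understood through their action on a disc normal to that curve.

**4.1. Theorem (Singularities of invariant unoriented minimizers).** *Let G be a group of isometries of a smooth Riemannian 3-manifold M. Let Σ have least area among G-invariant flat chains modulo two with given boundary or homology.*

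*Away from its boundary, Σ is a smoothly immersed minimal surface, and each singularity is one of these:*

*(a) k ≥ 2 vertical sheets crossing at equal angles along a smooth curve, where G contains $\mathbf Z_{2k}$, or $D_k$, or (for k = 2) a reflection;*

*(b) such sheets together with a horizontal sheet, where G contains the horizontal reflection and a group from (a), or contains $D_k$, or (for k = 2) contains the octahedral group;*

*(c), (d), (e) the 6, 9, or 15 mirrors of the tetrahedron, cube, or dodecahedron, where G contains all symmetries of that solid.*

*At a point of a smooth piece of boundary, regarded as vertical, Σ is one of these unions of smooth sheets and halfsheets:*

*(f) an odd number k of halfsheets at equal angles, where G contains $\mathbf Z_k$;*

*(g) a halfmirror, and a sheet orthogonal to its mirror and tangent to the boundary;*

*(h) type (f) together with a horizontal mirror;*

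*(g′) as in (g), but with the sheet transverse to the boundary;*

*(g″) type (g) together with a horizontal mirror;*

*(h′) type (f), formed by k ≥ 3 halfmirrors of $D_k$, together with a horizontal sheet that is not a mirror.*

*Every type occurs, with each of the groups listed.*

*4.1.1. Remark.* Part III of the proof in [M] overlooks junctions of the link that lie on a vertical mirror. For an example, impose only the reflection y ↦ −y. In the unit ball, take the halfplane {y = 0, x > 0} and the plane {z = x}. This surface minimizes by Part IV below. It has type (g′), and is none of (f), (g), (h).

*Proof of Theorem 4.1. Part I: reduction to a ball.* We may assume that M is connected, Σ ≠ 0, and G is closed, so that G acts properly. Then G is compact, since otherwise a small ball containing positive area would have infinitely many disjoint images. Averaging over G as in 2.2 shows that Σ is stationary off its boundary. Let H be the stabilizer of a point p of Σ.

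Suppose that the orbit of p is finite. Use normal coordinates at an interior point, and Fermi coordinates along the boundary at a boundary point. Then H acts linearly. An H-invariant change in a small ball can be copied to the disjoint images of that ball, preserving boundary and homology. So Σ is a minimizer in the sense of 2.2.

Otherwise the orbit has dimension one or two. Let D be a small normal disc at p. By means of the action, Σ is locally the product of the orbit with a chain γ in D. (Write Σ = Q + ∂E with Q a product. Isometries near the identity cannot exchange E with its complement, so E is a product.) If the orbit has dimension two, γ is a finite set and Σ is smooth.

If it has dimension one, it is traced by a Killing field X that has unit length at p and is preserved by H up to sign. The area swept out by γ is a constant multiple of $\int_\gamma|X\wedge\dot\gamma|$. This is length for a smooth H-invariant metric on D that agrees with the given one at p. So γ minimizes that length among invariant competitors.

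By slicing, γ times an interval is a minimizer for the product metric, with H acting on D alone. Its description transfers to Σ: smoothness and the angles at p are unchanged, and the sheets are minimal because Σ is stationary.

We may therefore write Σ = F + Σ′ as in Lemma 3.1, with Σ′ described by Propositions 3.2 and 3.4.

*Part II: the interior.* Here F is one of the arrangements in 2.6. There are four possibilities for Σ′ near p.

* If Σ′ is empty, then Σ = F is smooth or has one of the types (a)–(e).
* If Σ′ is one sheet, call it horizontal. Then F consists of k vertical mirrors. The point is regular for k = 0, of type (a) with a reflection for k = 1, and of type (b) with $D_k$ for k ≥ 2.
* If Σ′ is a 2k-fan, call its axis vertical. A mirror must be horizontal, since it does not contain the axis and its reflection preserves the axis. This gives (a) or (b) with $\mathbf Z_{2k}$.
* If Σ′ is three orthogonal sheets, there are no mirrors. This gives (b) with the octahedral group.

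*Part III: the boundary.* Here F consists of m halfmirrors and perhaps the horizontal mirror. If m = 0, then ∂Σ′ = L, so Σ′ is an odd fan. This gives (f) or (h).

If m is odd, the halfmirrors are permuted by $\mathbf Z_m\subset D_m$ and form an m-fan, and ∂Σ′ = 0. A singular axis of Σ′ would carry a rotation of order at least four. It would thus be L, which is impossible because L lies in a mirror.

So Σ′ is either empty, giving (f) or (h), or one sheet orthogonal to every mirror. For m = 1 the sheet gives (g) or (g′), or (g″) if F contains the horizontal mirror. For m ≥ 3 the sheet is horizontal, so there is no horizontal mirror, and we have (h′).

*Part IV: every type occurs.* Take any configuration from Parts II and III except the octahedral one, realized by flat pieces F + C in the unit ball of $\mathbf R^3$. Let G be generated by the reflections in the planes of F and, if C is an N-fan, by $\mathbf Z_N$.

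An invariant surface with the same boundary is F + C + ∂A for a unique region A of finite volume. By uniqueness, A is invariant. As in (1), the surface has area |F| + |C + ∂A|. Finally |C + ∂A| ≥ |C|. This is trivial if C = 0, follows by orthogonal projection if C is a disc, and is Lemma 3.3 if C is a fan. So F + C minimizes.

For the octahedral group, let C be the three coordinate discs. By compactness [F, 4.2.26] and retraction onto the closed unit ball, there is a surface T of least area among invariant surfaces with boundary ∂C. As before, T = C + ∂A with A invariant. Lemma 3.3, applied in small balls, shows that T has density at least 2 along all three axes inside the unit ball. There are no mirrors, so by Propositions 3.2 and 3.4, T consists of three orthogonal sheets near 0. ∎
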